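\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\floatname{algorithm}{Mechanism}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\good}{\mathrm{good}}
\newcommand{\bad}{\mathrm{bad}}

\title{Tight Bounds for Simple Ad Auctions with User Response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ad auction model of Cai, Feng, Liaw, Mehta and Velegkas, in which the ads shown now affect the user's future click-through rate and the seller maximizes discounted revenue. For one slot, regular distributions and two ad qualities, they gave an $8$-approximation by a two-stage second-price auction. They conjectured that the factor can be brought closer to $2$, and asked whether any constant is possible with many qualities. We settle both questions. A deterministic second-price auction with personalized reserves and one fallback ad is a $2$-approximation, for arbitrary ad-dependent transitions and without regularity. No number of stages improves on $2$, and a single stage gives no constant at all. We also treat $k$ slots with transitions that depend arbitrarily on the set of ads shown, and prove that the best factor for staged auctions is exactly $2k$. Finally, when the effects of the ads on the user are additive, we obtain a $2$-approximation for every $k$.
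\end{abstract}

\section{Introduction}

The optimal auction of \citet{Myerson81} ranks bidders by virtual values, which depend on the fine details of their value distributions. Advertising platforms prefer formats that are easier to explain and to tune, such as the second-price auction with personalized reserves. In a single sale, this choice costs only a small constant factor in revenue~\citep{HR09}.

An ad auction, however, is one of many that the same user will see. Experiments by \citet{HOT15} show that the quality of past ads changes how willing users are to click on later ones. An auction that earns well today may therefore lose much more tomorrow. \citet{CFLMV24} modeled this effect by a Markov Decision Process (MDP) and showed that the optimal policy runs Myerson's auction with modified virtual values. They also showed that a simple policy can earn $1/8$ of the optimal long-term revenue, provided that there is one slot and every ad is either good or bad. In this paper we determine how much simplicity costs in their model.

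\textbf{The Model.~}
The state of the MDP is the user's click-through rate. In each round the seller runs a truthful auction among myopic advertisers, and the set of winning ads determines the distribution of the next state. The simple auctions that we consider are \emph{staged}: they run second-price auctions with personalized reserves on disjoint groups of advertisers, one group after another. The auction of \citet{CFLMV24} has two stages, and sequential posted pricing has one stage per advertiser. Section~\ref{sec:model} gives the definitions.

\subsection{Our Results}

Our first result (Section~\ref{sec:single}) is a $2$-approximation for one slot. The auction sets aside at most one advertiser as a \emph{fallback}. It runs a second-price auction with personalized reserves among the others, and shows the fallback ad for free if nobody meets their reserve. It is deterministic, every ad may have its own effect on the user, and the distributions need not be regular. This improves Theorem~5.1 of \citet{CFLMV24} in both its constant and its hypotheses. It also answers the first two open questions of that paper. There the factor grows to $4L$ with $L$ qualities, and the authors ask for $O(1)$ or even $o(L)$; they also conjecture that $8$ can be brought closer to $2$. When there are many ads of each quality, our factor drops below $2$ and tends to $e/(e-1)$.

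Our second result (Section~\ref{sec:multi}) concerns $k$ slots, a setting in which \citet{CFLMV24} characterize the optimal auction but give no simple one. We show that posted prices, offered in a random order, can reproduce the distribution of the winning set of any truthful auction while keeping a $1/(2k)$ fraction of its revenue. This gives a $2k$-approximation for arbitrary transitions. If the effects of the ads are additive, the factor is $2$ for every $k$.

Our third result (Section~\ref{sec:lower}) is a matching lower bound. For every $k$, no policy of staged auctions beats $2k$, even with two qualities and regular distributions. In particular, $2$ is the exact constant for the setting and auction format of \citet{CFLMV24}. We also show that their second stage cannot be dropped, since one stage alone has an unbounded approximation factor. Table~\ref{tab:results} summarizes the bounds.

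\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Setting & \citet{CFLMV24} & This paper\\
\hline
One slot, two qualities & $8$ & $2$ (tight)\\
One slot, $L$ qualities & $4L$ & $2$ (tight)\\
One slot, at least $m$ ads per quality & $4\cdot\frac{m}{m-1}$ (two qualities) & $\frac{e}{e-1}\cdot\frac{m}{m-1}$\\
$k$ slots, arbitrary transitions & none & $2k$ (tight)\\
$k$ slots, additive transitions & none & $2$\\
\hline
\end{tabular}
\caption{Approximation factors for long-term revenue. The first three rows use two stages and the last two use posted prices. ``Tight'' is with respect to all staged auctions.}
\label{tab:results}
\end{table}

\subsection{Related Work}

The closest work is that of \citet{CFLMV24}. The model, the two-stage format and the idea of imitating the transitions of the optimal policy are all theirs. To our knowledge, their bounds for simple auctions had not been improved.

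For a single sale, second-price auctions with personalized reserves are analyzed by \citet{HR09}, \citet{PPV16} and \citet{BGPPS21}, and sequential posted prices by \citet{CHMS10} and \citet{Yan11}. These guarantees rely on the seller being free to keep the item. With user response, an empty slot may be the most expensive outcome of all. The seller may then have to give the slot away, and an advertiser who can count on a free slot will not pay for it. This is the obstacle that our upper bounds address and our lower bounds exploit.

Our single-slot proof builds on prophet inequalities. Setting a threshold at half of the benchmark, and counting the surplus only when exactly one bidder passes it, are familiar from \citet{SamuelCahn84} and \citet{KW12}. What we add is the choice of the reserves and an averaging argument that selects the fallback. Corollary~\ref{cor:track} uses duality in the way that \citet{LS18} do for contention resolution. Theorem~\ref{thm:many} combines a fallback with the resampled thresholds of \citet{CHMS10}, the correlation gap~\citep{Yan11}, and order-selection prophet inequalities~\citep{BC23,PT26}.

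With several slots, set-dependent transitions can encode feasibility constraints that are not downward closed. \citet{Rubinstein16} studies such constraints for prophet inequalities. \citet{ANN26} design contention resolution schemes whose output distribution does not depend on the arrival order. Our random-order mechanism has this property too, but it must match a prescribed distribution exactly. For additive transitions we use pivotal sampling~\citep{DT98,Srinivasan01}. The coupling property that we need from it is a known form of negative dependence~\citep{BJ12,PP14}, and we include a direct proof.

\section{Model and Preliminaries}\label{sec:model}

We follow \citet{CFLMV24}. There are $n$ advertisers (bidders) and $k$ identical slots. In every round, advertiser $i$ draws a value $v_i\in[0,1]$ from a distribution with CDF $F_i$ that has a density. Values are independent across advertisers and rounds. We do not assume regularity.

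The user's state is a click-through rate $s\in\mathcal S\subseteq[0,1]$. If the set $W\subseteq[n]$, $|W|\le k$, is shown in state $s$, the next state is drawn from $P_W(\cdot\mid s)$. For a truthful auction $M$, let $\D^M$ be the distribution of the set shown and let $q_i(M)$ be the probability that it contains $i$. Let $\Rev_i(M)$ be the expected payment of $i$, and put $\Rev(M)=\sum_i\Rev_i(M)$. Running $M$ in state $s$ earns $s\cdot\Rev(M)$. When $k=1$, we treat the empty slot as outcome $0$. We then write $P_0,\dots,P_n$ for the transitions and $q_0(M)=1-\sum_{i\ge1}q_i(M)$.

A policy $\pi$ assigns a truthful auction to each state. Its value $V^\pi(s)$ is the expected total reward from $s$, discounted by $\gamma<1$, and $V^*=\sup_\pi V^\pi$. As usual, transitions and policies are measurable, and ties among maximizers are broken measurably. For a bounded function $U$ on $\mathcal S$, define
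\[
 (T_MU)(s)=s\cdot\Rev(M)+\gamma\,\Ex_{W\sim\D^M}\,\Ex_{s'\sim P_W(\cdot\mid s)}\,U(s').
\]
The Bellman equation says that $V^*(s)=\sup_M(T_MV^*)(s)$. We use the following standard comparison principle~\citep{Puterman94}, which follows by iterating the hypothesis along a trajectory.

\begin{lemma}\label{lem:compare}
Let $U$ be bounded.
\begin{enumerate}
\item If $(T_{\pi(s)}U)(s)\ge U(s)$ for all $s$, then $V^\pi\ge U$.
\item If $T_MU\le U$ for every auction $M$ in some class, then every policy that uses only this class has value at most $U$. This includes randomized and history-dependent policies.
\end{enumerate}
\end{lemma}

\subsection{Auction Preliminaries}

By Myerson's lemma~\citep{Myerson81}, the interim allocation of bidder $i$ in a truthful auction $M$ is nondecreasing and determines the payment; a bid of zero pays nothing. Outside a countable set, this allocation is the CDF of a random \emph{threshold} $\theta_i\in[0,1]$, where any missing mass is placed at $1$. Thus
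\begin{equation}\label{eq:threshold}
 q_i(M)=\Ex[1-F_i(\theta_i)],\qquad \Rev_i(M)=\Ex[\theta_i(1-F_i(\theta_i))].
\end{equation}
The \emph{ironed revenue curve}~\citep{BR89} is
\[
 R_i(p)=\max\bigl\{\Ex[\theta(1-F_i(\theta))] : \theta \text{ is a random price in $[0,1]$ with } \Ex[1-F_i(\theta)]=p\bigr\}.
\]
It is nonnegative and concave on $[0,1]$. By \eqref{eq:threshold}, $\Rev_i(M)\le R_i(q_i(M))$.

\subsection{Simple Auctions}

A bidder \emph{clears} if their bid is at least their reserve.

\begin{definition}[Staged auction]\label{def:staged}
A \emph{stage} consists of a nonempty set $S$ of bidders, a number $\ell\ge1$ of the remaining slots, and reserves $r_i\in[0,1]$ for $i\in S$. The $\ell$ highest bidders who clear win, or all of them if fewer than $\ell$ clear. Ties are broken by index. A winner pays the larger of their own reserve and the highest losing bid that cleared, if there is one. A \emph{staged auction} runs a sequence of stages on disjoint sets and shows all the winners. Each stage, and the decision to stop, may depend on random coins and on the bids in earlier stages.
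\end{definition}

Staged auctions are truthful, because a bidder's allocation and payment are settled in one stage whose parameters do not depend on their bid. For one slot we need only the following special case.

\begin{definition}[Fallback auction]
Let $k=1$. A \emph{fallback auction} is given by $f\in\{0,\dots,n\}$ and fixed reserves $r_i\in[0,1]$ for $i\in[n]\setminus\{f\}$. It runs a second-price auction with these reserves on $[n]\setminus\{f\}$. If nobody clears, it shows ad $f$ for free, or nothing when $f=0$.
\end{definition}

This is a two-stage auction whose second stage has at most one bidder and reserve zero. Since values have densities, $\Rev(M)$ and the $q_i(M)$ are continuous in the reserves. Hence the vectors $(\Rev(M),q_0(M),\dots,q_n(M))$ of fallback auctions form a compact set.

\section{A 2-Approximate Simple Mechanism}\label{sec:single}

Throughout this section $k=1$. Our main theorem is the following.

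\begin{theorem}\label{thm:main}
For arbitrary transitions $P_0,\dots,P_n$, there is a policy $\pi$ that runs a fallback auction in every state and satisfies $V^\pi(s)\ge\frac12V^*(s)$ for all $s\in\mathcal S$.
\end{theorem}

The policy does not imitate the optimal transitions. It aims to maintain the value $V^*/2$ from one round to the next, which leads to a one-round problem. Given a weight $c\ge0$ and continuation values $a_0,\dots,a_n\in\mathbb R$, call $c\,\Rev(M)+\sum_{i=0}^nq_i(M)a_i$ the \emph{payoff} of $M$. Our target is
\begin{equation}\label{eq:B}
 B=\sup_{M^*\text{ truthful}}\Bigl\{\frac c2\,\Rev(M^*)+\sum_{i=0}^nq_i(M^*)\,a_i\Bigr\}.
\end{equation}
Only the revenue is halved in \eqref{eq:B}. This is essential, since the continuation values can be far larger than the revenue of one round.

\begin{algorithm}[ht]
\caption{Choosing the reserves and the fallback}\label{mech:fallback}
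\begin{algorithmic}[1]
\STATE \textbf{Input}: $F_1,\dots,F_n$, weight $c$, continuation values $a_0,\dots,a_n$, target $B$.
\STATE Let $\underline v_i=\max\{r:F_i(r)=0\}$ for $i\in[n]$.
\IF{$c\,\underline v_i+a_i\ge B$ for some $i\in[n]$}
\STATE Give this bidder reserve $\underline v_i$, give all others reserve $1$, and set $f=0$.
\ELSE
\STATE For $i\in[n]$, let $r_i$ maximize $\frac{1-F_i(r)}{F_i(r)}\,(cr+a_i-B)$ over $r\in(\underline v_i,1]$. Let $g_i$ be the maximum.
\STATE Set $g_0=0$, and let $f\in\{0,\dots,n\}$ maximize $a_f-g_f$.
\ENDIF
\STATE Run the fallback auction with these reserves and fallback $f$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:key}
For all $c\ge0$ and $a_0,\dots,a_n\in\mathbb R$, Mechanism~\ref{mech:fallback} has payoff at least $B$.
\end{lemma}

To obtain Theorem~\ref{thm:main}, we run the mechanism with $c=s$ and $a_i=\frac\gamma2\Ex_{s'\sim P_i(\cdot\mid s)}V^*(s')$, for which $B=V^*(s)/2$. Given $V^*$, a state therefore requires only $n$ one-dimensional maximizations.

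We now describe the idea behind Lemma~\ref{lem:key}; the proofs for this section are in Appendix~\ref{app:single}. The reserves ensure that every sale is worth at least $B$, so the only risk is that nobody clears. The number $g_i$ measures the surplus over $B$ from the event that only $i$ clears, relative to the probability that nobody does. The auction thus reaches its target if $\sum_{i\ne f}g_i$ covers the shortfall $B-a_f$. To find such an $f$, we draw it from the winner distribution of $M^*$. Bidder $i$ then remains in the auction with probability $1-q_i(M^*)$. This is exactly the factor needed for $g_i$ to bound the contribution of $i$ to $M^*$.

If the seller may randomize, the transitions can also be preserved exactly, as they are in \citet{CFLMV24}.

\begin{corollary}\label{cor:track}
For every truthful single-slot auction $M^*$, there is a lottery over at most $n+2$ fallback auctions that shows each ad with the same probability as $M^*$ and earns at least $\frac12\Rev(M^*)$.
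\end{corollary}

\subsection{Many ads of each quality}

Suppose that the ads are partitioned into any number of \emph{qualities}, and that $P_i$ depends only on the quality of $i$. If each quality is well represented, a good fallback can be set aside at little cost.

Call $\beta\in(0,1]$ an \emph{order-selection constant} if, for all independent bounded nonnegative random variables $X_1,\dots,X_n$, some inspection order has optimal stopping value at least $\beta\,\Ex[\max_iX_i]$. \citet{BC23} proved that $0.7258$ is such a constant. A recent preprint of \citet{PT26} obtains $0.745$ by a computer-assisted proof.

\begin{theorem}\label{thm:many}
Suppose that every quality contains at least $m\ge2$ ads.
\begin{enumerate}
\item Some policy of fallback auctions has value at least $(1-\frac1e)(1-\frac1m)V^*$.
\item For every order-selection constant $\beta$, some policy of sequential posted prices followed by a fallback has value at least $\beta(1-\frac1m)V^*$.
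\end{enumerate}
\end{theorem}

\begin{remark}
The first bound improves on Theorem~\ref{thm:main} once $m\ge5$. As $m$ grows, the two approximation factors tend to $e/(e-1)<1.582$ and, for $\beta=0.745$, to less than $1.343$. The corresponding limit in \citet{CFLMV24} is $4$. No other result of this paper uses an order-selection constant.
\end{remark}

\section{Simple Mechanisms for Multiple Slots}\label{sec:multi}

We now allow any number $k$ of slots. Call the transitions \emph{additive} if
\[
 P_W(\cdot\mid s)=P_\emptyset(\cdot\mid s)+\sum_{i\in W}\bigl(P_{\{i\}}(\cdot\mid s)-P_\emptyset(\cdot\mid s)\bigr)
\]
for all $W$ and $s$. This holds, for example, if the user reacts to the content of one uniformly random slot.

\begin{theorem}\label{thm:multi}
For every policy $\pi^*$, there is a policy $\pi$ of sequential posted prices that induces the same state transitions as $\pi^*$ and satisfies $V^\pi\ge\frac1{2k}V^{\pi^*}$. If the transitions are additive, $\pi$ can be chosen so that $V^\pi\ge\frac12V^{\pi^*}$.
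\end{theorem}

In particular, the theorem applies to the optimal policy of \citet{CFLMV24}. The building block is Mechanism~\ref{mech:posted}, which samples from a target distribution $\D$ and uses the bidders' responses as its coins.

\begin{algorithm}[ht]
\caption{Posted prices with a prescribed distribution of winners}\label{mech:posted}
\begin{algorithmic}[1]
\STATE \textbf{Input}: $F_1,\dots,F_n$ and a distribution $\D$ over sets of at most $k$ bidders.
\STATE Set $A=\emptyset$ (the winners) and $E=\emptyset$ (the bidders already visited).
\FOR{each bidder $i$, in uniformly random order}
\STATE If $\Pr_{W\sim\D}[W\cap E=A]=0$, leave the loop. \COMMENT{This has probability zero.}
\STATE Let $p=\Pr_{W\sim\D}[i\in W\mid W\cap E=A]$.
\STATE If $p>0$, offer $i$ a random price that attains $R_i(p)$, and add $i$ to $A$ if they accept.
\STATE Add $i$ to $E$.
\ENDFOR
\STATE Show the ads in $A$.
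\end{algorithmic}
\end{algorithm}

Write $q_i=\Pr_{W\sim\D}[i\in W]$. We say that $\D$ is \emph{$d$-coupled}, for $d\ge1$, if the following holds for every $i$ with $0<q_i<1$. There is a joint distribution of sets $(W^+,W^-)$ such that $W^+$ has law $\D$ conditioned on containing $i$, $W^-$ has law $\D$ conditioned on not containing $i$, and $|W^+\triangle W^-|\le d$ always.

\begin{lemma}\label{lem:posted}
The set shown by Mechanism~\ref{mech:posted} has distribution $\D$. If $\D$ is $d$-coupled, the expected payment of each bidder $i$ is at least $R_i(q_i)/d$.
\end{lemma}

Revenue from $i$ is lost to the extent that the earlier responses reveal whether $i$ must win. In a random order, $i$ comes first in $W^+\triangle W^-$ with probability at least $1/d$, and then the two sets look the same when $i$ is reached. Every distribution over sets of size at most $k$ is $2k$-coupled, which gives the first part of Theorem~\ref{thm:multi}. Additive transitions depend only on the marginals of $\D$, so for the second part we may choose a better distribution.

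\begin{lemma}[Pivotal sampling; cf.~\citep{DT98,Srinivasan01,BJ12,PP14}]\label{lem:pivotal}
For every $q\in[0,1]^n$, there is a $2$-coupled distribution with marginals $q$ that is supported on sets of size at most $\lceil\sum_iq_i\rceil$.
\end{lemma}

The proofs are given in Appendix~\ref{app:multi}.

\section{Lower Bounds}\label{sec:lower}

Theorem~\ref{thm:main} and the first part of Theorem~\ref{thm:multi} are best possible, even under the assumptions on qualities and distributions made by \citet{CFLMV24}.

\begin{theorem}\label{thm:lower}
For every $k\ge1$ and $\alpha>\frac1{2k}$, there is an instance with $k$ slots and $\mathcal S=\{0,1\}$ in which every policy of staged auctions has value less than $\alpha V^*(1)$ from state $1$. The instance has $k$ good ads, $k$ bad ads and regular distributions, and its transitions depend only on how many ads of each quality are shown. The bound holds for randomized and history-dependent policies.
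\end{theorem}

In this instance the user leaves unless the page holds all the good ads or all the bad ads. The optimal auction can make every bidder pivotal for the choice between the two pages, and so it charges all $2k$ of them. A staged auction commits to one page in its first stage, and that stage can raise essentially only one bidder's worth of revenue.

Our last result shows that two stages are necessary.

\begin{theorem}\label{thm:onestage}
For every $\alpha>0$, there is a single-slot instance with $\mathcal S=\{0,1\}$ and two i.i.d.\ regular bidders in which every policy of one-stage auctions has value less than $\alpha V^*(1)$ from state $1$. The bound holds for randomized and history-dependent policies.
\end{theorem}

Here a bad ad is tolerable only as a rare substitute for an empty slot. To guarantee a sale in one stage, the seller must drop one of the two reserves. Dropping the good ad's reserve destroys the revenue, while dropping the bad ad's reserve lets it win too often. Both theorems are proved in Appendix~\ref{app:lower}.

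\section{Discussions and Future Work}

\paragraph{Beyond staged auctions.}
Theorem~\ref{thm:lower} uses the fact that each advertiser takes part in only one stage. It does not cover a fallback ad that also competes in the first stage, and we do not know the best factor for that format. The hard instances also have $\gamma$ close to $1$, so better bounds may hold for a fixed discount factor.

\paragraph{Large markets and several slots.}
We do not claim that the constants in Theorem~\ref{thm:many} are optimal. For additive transitions, the factor $2$ is tight when $k=1$, but Mechanism~\ref{mech:posted} may use $n$ stages and adaptive prices. It would be interesting to know whether a bounded number of stages gives a constant factor for all $k$.

\paragraph{Observing the state.}
All our policies see the user's click-through rate. The third question of \citet{CFLMV24}, on policies that do not, remains open.

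\newpage
\appendix
\begin{center}{\huge Appendix}\end{center}

\section{Omitted Proofs from Section~\ref{sec:single}}\label{app:single}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
If $c\,\underline v_i+a_i\ge B$ for some $i$, the mechanism almost surely sells to such a bidder at price $\underline v_i$, and we are done. So assume that $c\,\underline v_i+a_i<B$ for all $i\in[n]$.

The function that defines $r_i$ is continuous on $(\underline v_i,1]$, tends to $-\infty$ at the left end, and vanishes at $1$. Hence its maximum is attained and $g_i\ge0$. It follows that $cr_i+a_i\ge B$ whenever $i$ clears with positive probability. Moreover,
\begin{equation}\label{eq:odds}
 (1-F_i(r))(cr+a_i-B)\le g_i\,F_i(r)\qquad\text{for all } r\in[0,1].
\end{equation}
For $r>\underline v_i$ this is the definition of $g_i$, and for $r\le\underline v_i$ the left side is negative. Put $G=\sum_{i=0}^ng_i$.

\emph{The payoff of the mechanism.} Let $I=[n]\setminus\{f\}$, and let $Q=\prod_{i\in I}F_i(r_i)$ be the probability that nobody clears. In that event the realized payoff is $a_f$. With probability $Q(1-F_i(r_i))/F_i(r_i)$, bidder $i$ is the only one to clear, and the realized payoff is $cr_i+a_i$. If several bidders clear, the winner pays at least their reserve, so the realized payoff is almost surely at least $B$. Therefore
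\begin{equation}\label{eq:payoff}
 \text{payoff}-B\ \ge\ Q\Bigl(a_f-B+\sum_{i\in I}g_i\Bigr)=Q\,(G+a_f-g_f-B).
\end{equation}

\emph{The choice of the fallback.} Let $M^*$ be any truthful auction, and write $q_i=q_i(M^*)$. Substituting the threshold $\theta_i$ of $M^*$ into \eqref{eq:odds} and taking expectations, we get from \eqref{eq:threshold} that
\[
 c\,\Rev_i(M^*)+q_i(a_i-B)\le g_i(1-q_i)\qquad\text{for } i\in[n].
\]
The auction that never allocates is a candidate in \eqref{eq:B}, so $a_0\le B$. Hence also $q_0(a_0-B)\le0=g_0(1-q_0)$. Summing these $n+1$ inequalities and using $\sum_{i=0}^nq_i=1$ gives
\[
 c\,\Rev(M^*)+\sum_{i=0}^nq_ia_i-B\le G-\sum_{i=0}^nq_ig_i.
\]
Add $\sum_{i=0}^nq_ia_i$ to both sides. By the choice of $f$,
\[
 2\Bigl(\frac c2\Rev(M^*)+\sum_{i=0}^nq_ia_i\Bigr)-B\ \le\ G+\sum_{i=0}^nq_i(a_i-g_i)\ \le\ G+a_f-g_f.
\]
The right side does not depend on $M^*$, and the supremum of the left side is $2B-B=B$. Thus $G+a_f-g_f\ge B$, and the right side of \eqref{eq:payoff} is nonnegative.
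\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U=V^*/2$. In state $s$, let $\pi(s)$ be Mechanism~\ref{mech:fallback} with $c=s$ and $a_i=\gamma\,\Ex_{s'\sim P_i(\cdot\mid s)}U(s')$. The payoff of an auction $M$ is then $(T_MU)(s)$. Dividing the Bellman equation by two shows that the target \eqref{eq:B} equals $U(s)$. By Lemma~\ref{lem:key}, $(T_{\pi(s)}U)(s)\ge U(s)$ for every $s$. Lemma~\ref{lem:compare} now gives $V^\pi\ge U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:track}]
Write $q(M)=(q_0(M),\dots,q_n(M))$, and let $K$ be the convex hull of the vectors $(\Rev(M),q(M))$ of fallback auctions. It is compact. Suppose that $K$ misses the closed ray $\{(y,q(M^*)):y\ge\Rev(M^*)/2\}$. By strict separation, there is a pair $(c,a)$ with
\[
 \max_{(y,q)\in K}\,(cy+a\cdot q)<\inf_{y\ge\Rev(M^*)/2}\,(cy+a\cdot q(M^*)).
\]
The infimum is finite, so $c\ge0$ and the right side equals $\frac c2\Rev(M^*)+a\cdot q(M^*)$. This contradicts Lemma~\ref{lem:key}. Hence $K$ meets the ray. Since $K$ lies in an affine space of dimension $n+1$, Carath\'eodory's theorem gives a lottery over at most $n+2$ auctions.
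\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $\rho=1-1/e$ in the first part and $\rho=\beta$ in the second. Put $\alpha=\rho(1-1/m)$ and $U=\alpha V^*$. Fix a state $s$, let $a_i=\gamma\,\Ex_{s'\sim P_i(\cdot\mid s)}U(s')$, and measure payoffs with $c=s$. The Bellman equation gives
\[
 U(s)=\sup_{M^*}\Bigl\{\alpha s\,\Rev(M^*)+\sum_{i=0}^nq_i(M^*)a_i\Bigr\}.
\]
In both parts, an auction of the required form with maximum payoff exists by compactness. By Lemma~\ref{lem:compare}, it therefore suffices to match the expression in braces for each fixed $M^*$. Write $q_i=q_i(M^*)$.

Choose $f\in\{0,\dots,n\}$ to maximize $a_f$. If $f\ne0$, then all ads of its quality are maximizers too, and we replace $f$ by the one among them that pays least in $M^*$. Let $I=[n]\setminus\{f\}$ and $d_i=a_f-a_i\ge0$. Then
\[
 \sum_{i\in I}\Rev_i(M^*)\ge\Bigl(1-\frac1m\Bigr)\Rev(M^*)
 \qquad\text{and}\qquad
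 \sum_{i=0}^nq_ia_i\le a_f-\sum_{i\in I}q_id_i.
\]
So it is enough to find an auction with fallback $f$ whose payoff is at least
\begin{equation}\label{eq:manygoal}
 a_f+\rho s\sum_{i\in I}\Rev_i(M^*)-\sum_{i\in I}q_id_i.
\end{equation}

\emph{First part.} Draw the reserves $r_i$, $i\in I$, independently from the threshold distributions of $M^*$. Bidder $i$ clears with probability $q_i$, and so wins with probability at most $q_i$. The expected continuation value is thus at least $a_f-\sum_{i\in I}q_id_i$.

Let $Y_i=r_i$ if $i$ clears and $Y_i=0$ otherwise. These variables are independent, and $\Ex[Y_i]=\Rev_i(M^*)$. The winner pays at least their own reserve and at least every other bid that cleared, so the price is at least $\max_{i\in I}Y_i$. For $t\ge0$, the sum $y(t)=\sum_{i\in I}\Pr[Y_i>t]$ is at most $\sum_{i\in I}q_i\le1$. Hence
\[
 \Pr\bigl[\max_{i\in I}Y_i>t\bigr]\ge1-e^{-y(t)}\ge(1-1/e)\,y(t).
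\]
Integrating over $t$ shows that the expected payoff is at least \eqref{eq:manygoal}. Some fixed choice of reserves does at least as well.

\emph{Second part.} Let $\bar\phi_i$ be the ironed virtual value of bidder $i$. We use two standard consequences of Myerson's theorem~\citep{Myerson81}. The expected payment of $i$ in a truthful auction is at most the expectation of $\bar\phi_i(v_i)$ times the allocation of $i$. Also, for every $t\ge0$,
\[
 \max_{r\in[0,1]}(1-F_i(r))(sr-t)=\Ex[(s\bar\phi_i(v_i)-t)^+].
\]
Put $X_i=(s\bar\phi_i(v_i)-d_i)^+$ for $i\in I$. The first fact gives
\[
 \Ex\bigl[\max_{i\in I}X_i\bigr]\ge\sum_{i\in I}\bigl(s\,\Rev_i(M^*)-q_id_i\bigr).
\]
Fix an order of $I$ and choose optimal prices backwards, measuring the payoff in excess of $a_f$. After the last bidder this excess is $0$. If it is $u\ge0$ after bidder $i$, then by the second fact, before bidder $i$ it is
\[
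 u+\max_r(1-F_i(r))(sr-d_i-u)=\Ex[\max\{X_i,u\}].
\]
This is the recursion for the optimal stopping value of the $X_i$. Some order therefore has payoff at least $a_f+\beta\,\Ex[\max_{i\in I}X_i]$. Since $\beta\le1$ and $d_i\ge0$, this is at least \eqref{eq:manygoal}.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:multi}}\label{app:multi}

\begin{proof}[Proof of Lemma~\ref{lem:posted}]
An offer is made to $i$ only if $A\cup\{i\}$ is contained in a set in the support of $\D$. So at most $k$ ads are shown, whatever the bids.

Fix the order. The value of $i$ is independent of the earlier responses, so $i$ accepts with conditional probability exactly $p$. By induction, $A$ has the same law as $W\cap E$ at every step, where $W\sim\D$. This proves the first claim.

Let $E_i$ be the set of bidders who precede $i$, and let $p(y)=\Pr[i\in W\mid W\cap E_i=y]$. Given the order, the expected payment of $i$ is $\Ex[R_i(p(W\cap E_i))]$. If $q_i\in\{0,1\}$, then $p=q_i$ almost surely and this payment is $R_i(q_i)$. Suppose that $0<q_i<1$. Since $R_i$ is concave and nonnegative,
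\[
 R_i(p)\ge R_i(q_i)\cdot\min\Bigl\{\frac p{q_i},\frac{1-p}{1-q_i}\Bigr\}\qquad\text{for all } p\in[0,1].
\]
Take a coupling $(W^+,W^-)$ for $i$, independent of the order. By Bayes' rule, for each fixed order,
\begin{align*}
 \sum_y\Pr[W\cap E_i=y]\,\min\Bigl\{\frac{p(y)}{q_i},\frac{1-p(y)}{1-q_i}\Bigr\}
 &=\sum_y\min\bigl\{\Pr[W^+\cap E_i=y],\ \Pr[W^-\cap E_i=y]\bigr\}\\
 &\ge\Pr[W^+\cap E_i=W^-\cap E_i].
\end{align*}
The set $W^+\triangle W^-$ contains $i$, and the last event occurs exactly when $i$ is its first element in the order. Averaged over a uniformly random order, this event has probability $\Ex[1/|W^+\triangle W^-|]\ge1/d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pivotal}]
We use induction on $n$, the case $n=1$ being immediate. If some $q_i$ is $0$ or $1$, we apply the induction hypothesis to the other elements, and then never or always include $i$. Otherwise we merge two elements $u,w$ into a new element $z$, draw $W'$ for the smaller instance, and toss an independent coin that names $u$ or $w$.

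\emph{Case $q_u+q_w\le1$.} Set $q_z=q_u+q_w$, and let the coin name $u$ with probability $q_u/q_z$. Obtain $W$ from $W'$ by replacing $z$, if present, with the named element.

\emph{Case $q_u+q_w>1$.} Set $q_z=q_u+q_w-1$, and let the coin name $u$ with probability $(1-q_w)/(1-q_z)$. Obtain $W$ from $W'$ by adding the named element and replacing $z$, if present, with the other one.

In both cases $W$ has marginals $q$. In the first case both the size of the set and the sum of the marginals are unchanged, and in the second both increase by one. So the size bound holds. For a fixed coin, the map $W'\mapsto W$ preserves the size of symmetric differences. Hence for $i\notin\{u,w\}$ we can use the coupling of the smaller instance, with the same coin on both sides. By symmetry it remains to consider $i=u$.

In the first case, $u\in W$ means that $z\in W'$ and the coin names $u$. The law of $W$ given $u\notin W$ is a mixture of two laws, and it suffices to couple with each one of positive weight. In one of them, $z\in W'$ and the coin names $w$. We use the same $W'$ on both sides, and the difference is $\{u,w\}$. In the other, $z\notin W'$ and the coin is irrelevant. We use the coupling for $z$, with the coin naming $u$ on both sides.

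In the second case, $u\notin W$ means that $z\notin W'$ and the coin names $w$. The law of $W$ given $u\in W$ is again a mixture of two laws. In one of them, $z\notin W'$ and the coin names $u$, and we use the same $W'$ on both sides. In the other, $z\in W'$ and the coin is irrelevant. We use the coupling for $z$, with the coin naming $w$ on both sides. In every case the difference has size at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Fix a state $s$ and let $M^*=\pi^*(s)$. For general transitions, take $\D=\D^{M^*}$ and $d=2k$. Any coupling shows that $\D$ is $d$-coupled. For additive transitions, take $d=2$ and let $\D$ be given by Lemma~\ref{lem:pivotal} for the marginals $q_i(M^*)$, whose sum is at most $k$.

Let $\pi(s)$ be Mechanism~\ref{mech:posted} with input $\D$. By Lemma~\ref{lem:posted}, the next state has the same law as under $M^*$, and
\[
 \Rev(\pi(s))\ge\frac1d\sum_iR_i(q_i(M^*))\ge\frac1d\Rev(M^*).
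\]
The two policies thus generate the same Markov chain, and in every state $\pi$ earns at least a $1/d$ fraction of the reward of $\pi^*$. Hence $V^\pi\ge V^{\pi^*}/d$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:lower}}\label{app:lower}

In both instances $\mathcal S=\{0,1\}$, and state $0$ is absorbing and earns nothing. For an auction $M$, let $\delta(M)$ be the probability that it moves the user from state $1$ to state $0$. Running $M$ forever has value $\Rev(M)/(1-\gamma+\gamma\delta(M))$. Suppose that, for some $u>0$, every auction in a class satisfies
\begin{equation}\label{eq:cert}
 \Rev(M)\le u+\frac{\gamma u}{1-\gamma}\,\delta(M).
\end{equation}
Then $T_MU\le U$ for the function with $U(0)=0$ and $U(1)=u/(1-\gamma)$. By Lemma~\ref{lem:compare}, every policy that uses only this class has value at most $u/(1-\gamma)$.

\subsection{Proof of Theorem~\ref{thm:lower}}

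Choose $\eps\in(0,1)$ so that $1+2k\eps<2k\alpha(1-\eps)$. Partition the $2k$ bidders into sets $W_\good$ and $W_\bad$ of size $k$, and call these two sets \emph{admissible}. The user stays in state $1$ if the set shown is admissible, and moves to state $0$ otherwise. For parameters $\lambda\in(0,1)$ and $N\ge1$, the distributions are
\[
 F_\good(v)=(v/\lambda)^N\ \text{ on } [0,\lambda],\qquad
 F_\bad(v)=1-\frac{\lambda(1-v)}{v+\lambda}\ \text{ on } [0,1].
\]
Their virtual values are $v-\frac{\lambda^N-v^N}{Nv^{N-1}}$ and $\frac{v^2+2\lambda v-\lambda}{1+\lambda}$, so both are regular. For either distribution, $r(1-F(r))\le\lambda$ for all $r$. By \eqref{eq:threshold}, every bidder pays at most $\lambda$ in expectation in any truthful auction.

\paragraph{The benchmark.}
Call a good bidder a \emph{trigger} if they bid below $(1-\eps)\lambda$, and a bad bidder a trigger if they bid at least $\sqrt\lambda$. Show $W_\bad$ if there is a trigger, and $W_\good$ otherwise. This rule is monotone and always shows an admissible set. With threshold payments, each good bidder pays $(1-\eps)\lambda$ when there is no trigger, and a bad bidder pays $\sqrt\lambda$ when they are the only trigger. The two probabilities of being a trigger are
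\[
 p_\good=(1-\eps)^N\qquad\text{and}\qquad p_\bad=\sqrt\lambda\cdot\frac{1-\sqrt\lambda}{1+\sqrt\lambda}.
\]
The revenue is therefore at least
\[
 k\,(1-p_\good)^k(1-p_\bad)^k\bigl((1-\eps)\lambda+\sqrt\lambda\,p_\bad\bigr).
\]
Divided by $\lambda$, this tends to $k(2-\eps)$ as $N\to\infty$ and $\lambda\to0$. We fix $N$ and $\lambda$ so that it is at least $2k(1-\eps)\lambda$. Then $V^*(1)\ge2k(1-\eps)\lambda/(1-\gamma)$ for every $\gamma$.

\paragraph{Staged auctions.}
Let $z=\min\{F_\good(\eps\lambda),F_\bad(\eps\lambda)\}\in(0,1)$. We claim that every staged auction $M$, with $\delta=\delta(M)$, satisfies
\begin{equation}\label{eq:stagedclaim}
 \Rev(M)\le(1+2k\eps)\lambda+\frac{4k^2}{z^2}\,\delta.
\end{equation}
This proves the theorem. Indeed, for $\gamma$ close enough to $1$ it implies \eqref{eq:cert} with $u=(1+2k\eps)\lambda$, and $u/(1-\gamma)<\alpha V^*(1)$ by the choice of $\eps$.

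To prove the claim, first note that for either distribution and every $r\in[0,1]$,
\[
 r(1-F(r))\le\eps\lambda+F(r)(1-F(r))/z.
\]
This is clear if $r\le\eps\lambda$, and otherwise $r\le1\le F(r)/z$. By \eqref{eq:threshold} and the concavity of $x(1-x)$, a bidder who wins with probability $q$ in a truthful auction has expected payment at most
\begin{equation}\label{eq:variance}
 \eps\lambda+q(1-q)/z.
\end{equation}
Both sides of \eqref{eq:stagedclaim} are affine in $M$, so we may fix the coins and assume that $M$ is deterministic. If it runs no stage, there is nothing to prove. Otherwise, let its first stage have bidders $S$ and $\ell$ slots.

\emph{Bidders outside $S$.} Condition on the bids in $S$, and let $\delta'$ be the conditional probability that the final set is not admissible. The rest of $M$ is a truthful auction among the other bidders, whose values still have their original distribution. Since $S\ne\emptyset$, at most one admissible set agrees with the outcome of the first stage. So the conditional winning probability $q$ of any $i\notin S$ satisfies $\min\{q,1-q\}\le\delta'$. Applying \eqref{eq:variance} and averaging gives
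\[
 \Rev_i(M)\le\eps\lambda+\delta/z\qquad\text{for } i\notin S.
\]

\emph{Bidders in $S$.} Let $A(v)\subseteq S$ be the set of first-stage winners. With probability at least $1-\delta$, it equals $S\cap W_\good$ or $S\cap W_\bad$. We distinguish three cases.

\emph{Case 1: $|S|=1$.} The first stage earns at most $\lambda$.

\emph{Case 2: $\ell=1$ and $S$ consists of one good and one bad bidder.} Let their reserves be $r_\good$ and $r_\bad$, and let $r$ be the smaller one. If $r_\bad\le\lambda$, the price never exceeds $\lambda$, because the good bidder's value does not. If $r_\bad>\lambda$, the bad bidder wins whenever they clear and pays $r_\bad$, which yields at most $\lambda$ in expectation. The good bidder can then win only if $r_\good\le\lambda$ and the bad bidder does not clear, and so pays $r_\good=r$. In either situation the stage earns at most $\lambda+r$.

If $r>\eps\lambda$, nobody clears with probability at least $z^2$. The final set is then not admissible, so $\delta\ge z^2$ and $r\le1\le\delta/z^2$. Hence the stage always earns at most $\lambda+\eps\lambda+\delta/z^2$.

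\emph{Case 3: all other first stages.} Changing one bid either leaves $A(v)$ unchanged, or changes the status of one bidder, or swaps one winner with one loser. A swap requires $\ell<|S|$. The sets $S\cap W_\good$ and $S\cap W_\bad$ differ in every element of $S$. So outside Cases 1 and 2, changing one bid cannot turn one of them into the other.

Draw two independent value profiles $v,v'$ for $S$, and pass from $v$ to $v'$ one coordinate at a time. Each of the resulting $|S|+1$ profiles is distributed as $v$. If all of them give one of the two sets above, then $A(v)=A(v')$. A union bound yields, for every $i\in S$,
\[
 2q_i(M)(1-q_i(M))\le\Pr[A(v)\ne A(v')]\le(2k+1)\delta.
\]
By \eqref{eq:variance}, $\Rev_i(M)\le\eps\lambda+2k\delta/z$.

In each case, adding the bounds for the bidders inside and outside $S$ gives \eqref{eq:stagedclaim}.\qed

\subsection{Proof of Theorem~\ref{thm:onestage}}

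Choose $0<\eps<\min\{1/2,\alpha/8\}$ and an integer $N$ with $2^N\ge4/\eps$. Both bidders have the regular distribution $F(v)=v^N$ on $[0,1]$. Put $K=2\eps^{-N-1}$ and $\eta=2^N/K<1$, and choose $\gamma$ so that $\gamma/(1-\gamma)=K$. From state $1$, the user moves to state $0$ with probability $0$ if ad $1$ is shown, with probability $\eta$ if ad $2$ is shown, and with probability $1$ if the slot is empty.

\paragraph{The benchmark.}
Give bidder $1$ the reserve $1/2$ and use ad $2$ as the fallback. This earns at least $1/4$ per round in state $1$, and has $\delta=\eta2^{-N}=1/K$. Therefore
\[
 V^*(1)\ge\frac{1/4}{1-\gamma+\gamma/K}=\frac1{8(1-\gamma)}.
\]

\paragraph{One-stage auctions.}
As before, it suffices to consider fixed reserves $r_1,r_2$; a bidder who is left out has reserve $1$. Let $p=1-F(r_2)$. Ad $2$ wins whenever it clears and has the higher value, so
\[
 q_2(M)\ge\frac{1-(1-p)^2}2\ge\frac p2,\qquad q_0(M)=r_1^N(1-p).
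\]
Since $\delta(M)=\eta\,q_2(M)+q_0(M)$, we obtain
\[
 \eps K\delta(M)\ge2p+2(r_1/\eps)^N(1-p).
\]
If $r_1\ge\eps$, the right side is at least $2$, which exceeds $\Rev(M)$. If $r_1<\eps$, then $\Rev(M)\le r_1+p\le\eps+\eps K\delta(M)$, because the price is at most $r_1$ unless ad $2$ clears. So \eqref{eq:cert} holds with $u=\eps$. Every policy of one-stage auctions thus has value at most $\eps/(1-\gamma)\le8\eps V^*(1)<\alpha V^*(1)$.\qed

\end{document}
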